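\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{thm}[lemma]{Theorem}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathbf A}
\newcommand{\OO}{\mathcal O}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\LL}{\mathcal L}
\newcommand{\ra}{\rightarrow}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\Vc}{V_{\mathrm{cusp}}}
\newcommand{\Vl}{V_{\mathrm{lines}}}
\newcommand{\Vd}{V_{\mathrm{diag}}}

\title[The Brauer--Manin obstruction under field extension]{On the Brauer--Manin Obstruction under Extension of the Ground Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
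Let $L/K$ be any nontrivial extension of number fields. For weak approximation, and also for the Hasse principle, we construct a smooth projective surface on which the Brauer--Manin obstruction is the only obstruction over $K$ but not over $L$. This answers questions studied by Liang and Wu, whose general results assume a conjecture of Stoll. We also show that sufficiency of the obstruction does not descend from $L$ to $K$, and we determine all possible behaviors of the obstruction to the Hasse principle over a finite set of extensions. The proof combines traces of adelic points down to $\Q$ with a study of local points on singular plane curves.
\end{abstract}

\maketitle

\section{Introduction}
\noindent
Fix a number field $K$. A variety is \emph{nice} if it is smooth, projective and geometrically integral. If $X_{/K}$ is projective and $F/K$ is finite, we have inclusions
\[ X(F) \subset X(\A_F)^{\Br} \subset X(\A_F) = \prod_v X(F_v), \]
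where the middle term is the set of adelic points orthogonal to $\Br(X_{/F})$. Given a finite set $S$ of places of $F$, one says that $X_{/F}$ satisfies \emph{weak approximation with Brauer--Manin obstruction off $S$} if $X(F)$ is dense in the image of $X(\A_F)^{\Br}$ in $\prod_{v \notin S} X(F_v)$. We abbreviate this to ``$X_{/F}$ is BMWA off $S$.'' When $S$ is not mentioned, it is the set of Archimedean places.

The standard conjectures predicting that the Brauer--Manin obstruction is the only one have geometric hypotheses, so they apply over all extensions of $K$ at once. It is natural to ask whether the conclusion itself is stable under extension. For a nontrivial finite extension $L/K$, Wu \cite{Wu2} states the problem as two questions. If $X_{/K}$ has a rational point and is BMWA, must $X_{/L}$ be BMWA? If $X$ violates the Hasse principle over both fields and the obstruction explains the violation over $K$, must it do so over $L$?

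Liang \cite{Liang} studied the first question for suitable quadratic extensions, and Wu \cite{Wu1,Wu2,Wu3,Wu4} studied both for general extensions. They obtain negative answers, unconditionally for certain explicit fields. Their general results assume Stoll's conjecture \cite[Conjecture 9.1]{Stoll}, in the form that every nice curve is BMWA. The usual way to verify this conjecture for a curve with a rational point is to map the curve to an abelian variety with finite Mordell--Weil and Tate--Shafarevich groups \cite{Sch,Stoll}. But over a general number field we know of no nonzero abelian variety whose Tate--Shafarevich group has been proved finite.

We answer both questions, for every extension and with no unproved hypothesis.

\begin{thm}\label{MT1}
Let $L/K$ be a nontrivial extension of number fields.\\
a) There is a nice surface $X_{/K}$ with $X(K) \neq \emptyset$ such that $X_{/K}$ is BMWA, while $X_{/L}$ is not BMWA off any finite set of places.\\
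b) There is a nice surface $X_{/K}$ with $X(K) \neq \emptyset$ such that $X_{/L}$ is BMWA, while $X_{/K}$ is not BMWA off any finite set of places.\\
c) There is a nice surface $X_{/K}$ such that
\[ X(\A_K) \neq \emptyset, \quad X(\A_K)^{\Br} = \emptyset, \quad X(\A_L)^{\Br} \neq \emptyset, \quad X(L) = \emptyset. \]
\end{thm}

\noindent
This follows from two results which prescribe the behavior over many fields simultaneously. To our knowledge these results, and part b) above, are new even if one grants Stoll's conjecture. Put
\[ \tau_X(F) = \begin{cases} 0 & \text{if } X(\A_F)^{\Br} = \emptyset, \\ 1 & \text{if } X(\A_F)^{\Br} \neq \emptyset \text{ and } X(F) = \emptyset, \\ 2 & \text{if } X(F) \neq \emptyset. \end{cases} \]

\begin{thm}\label{MT2}
Let $\FF$ be a finite set of finite extensions of $K$, and let $\tau: \FF \ra \{0,1,2\}$ be a function. The following are equivalent.\\
$(i)$ We have $\tau(F) \leq \tau(F')$ whenever there is a $K$-embedding $F \ra F'$.\\
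$(ii)$ There is a nice surface $X_{/K}$ with $X(\A_K) \neq \emptyset$ and $\tau_X(F) = \tau(F)$ for all $F \in \FF$.
\end{thm}

\noindent
Now let $\GG$ and $\BB$ be finite sets of finite extensions of $K$. Call a finite place $v$ of $B \in \BB$ \emph{separating} if, for every $G \in \GG$ and every $K$-embedding $B \ra G$, all places $w$ of $G$ above $v$ satisfy $[G_w:B_v] > 1$. If there is no such embedding, every finite place of $B$ is separating.

\begin{thm}\label{MT3}
Suppose that each $B \in \BB$ has a separating place. Then there is a nice surface $X_{/K}$ with $X(K) \neq \emptyset$ such that:\\
a) $X_{/G}$ is BMWA for every $G \in \GG$.\\
b) $X_{/B}$ is not BMWA for any $B \in \BB$. If $B$ has infinitely many separating places, then $X_{/B}$ is not BMWA off any finite set of places.
\end{thm}

\noindent
Remark: Let $K = L_0 \subsetneq L_1 \subsetneq \dots \subsetneq L_r$ be Galois extensions of $K$, divided in any way between $\GG$ and $\BB$. If $L_i \in \BB$ and $i < r$, then every finite place of $L_i$ which does not split completely in $L_{i+1}$ is separating. So along such a tower the property can be switched on and off at will. Similarly, if $M \otimes_K K_u$ is a field for some finite place $u$ (for instance, if $M/K$ is cyclic), then it can be prescribed arbitrarily on the $K$-isomorphism classes of intermediate fields of $M/K$.

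\medskip
As in the work of Poonen \cite{Poonen}, and in \cite{HS,CTPS,Liang,Wu2}, our varieties are fibered over a curve with finitely many rational points. The arithmetic difficulty is to find a suitable base. Say that a nice curve $C$ is \textbf{exact} over $F$ if $C(F)$ is finite and, for every $(x_v) \in C(\A_F)^{\Br}$, there is $x \in C(F)$ with $x_v = x$ at all finite places $v$. The following takes the place of Stoll's conjecture.

\begin{thm}\label{MT4}
Let $T$ be a nonempty finite \'etale $K$-scheme and $d$ a positive integer. There is a nice curve $C_{/K}$ of genus at least two which contains $T$ as a closed subscheme and is exact over every extension of $K$ of degree at most $d$.
\end{thm}

\noindent
The proof uses the finiteness of just one Tate--Shafarevich group, that of $y^2 = x^3 - x$ over $\Q$. We transfer this information to other fields by a criterion involving symmetric powers (Theorem \ref{Criterion}). Note that the curve depends on $d$: we make no claim about Stoll's conjecture for an arbitrary curve.

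\section{A criterion for a curve to be exact}
\noindent
Throughout, $E_{/\Q}$ is the elliptic curve $y^2 = x^3 - x$. We need two known results.

\begin{thm}\label{Known}
a) $E$ is exact over $\Q$.\\
b) Let $C$ be a nice curve of positive genus over a number field $F$, and let $Z \subset C$ be a finite subscheme. Suppose that $(x_v) \in C(\A_F)^{\Br}$ and $x_v \in Z(F_v)$ for all finite $v$. Then there is $x \in Z(F)$ with $x_v = x$ for all finite $v$.
\end{thm}

\noindent
Proof: The group $E(\Q)$ has order four, and the Tate--Shafarevich group of $E_{/\Q}$ is finite by Rubin \cite{Rubin}. Part a) then follows from the Cassels--Tate exact sequence; see \cite[Corollaries 6.2 and 7.3]{Stoll}. Part b) is \cite[Theorem 8.2]{Stoll}. That theorem is stated for the set cut out by finite abelian descent, which on a curve is the Brauer--Manin set by \cite[Corollary 7.3]{Stoll}. \qed

\medskip
Let $C^{(e)}$ be the $e$-th symmetric power of a nice curve $C$, whose points are the effective divisors of degree $e$. A morphism $f$ from $C$ to an abelian variety $A$ induces
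\[ \Sigma_e : C^{(e)} \ra A, \qquad P_1 + \dots + P_e \mapsto f(P_1) + \dots + f(P_e). \]
Such maps were used by Kamienny, Frey and Merel \cite{Kamienny,Frey,Merel} to study global points of degree $e$. We apply them to adelic points.

\begin{thm}\label{Criterion}
Let $C_0$ be a nice curve over $\Q$ and $f = (f_1,\dots,f_n): C_0 \ra E^n$ a morphism. Let $F$ be a number field of degree $e$ and $C_{/F}$ a nice curve. Suppose:\\
a) The map $\Sigma_e : C_0^{(e)} \ra E^n$ is injective on $\overline{\Q}$-points.\\
b) There is a nonconstant $F$-morphism $C \ra (C_0)_{/F}$.\\
Then $C$ is exact over $F$.
\end{thm}

\noindent
Proof: By a), $f$ is nonconstant, so $C_0$ and $C$ have positive genus. Let $(x_w) \in C(\A_F)^{\Br}$, and let $u_w \in C_0(F_w)$ be the image of $x_w$. For each place $p \leq \infty$ of $\Q$ and each $w \mid p$, regard $u_w$ as a morphism $\Spec F_w \ra (C_0)_{/\Q_p}$, and put
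\[ z_p = \sum_{w \mid p} (u_w)_*[\Spec F_w]. \]
This is an effective divisor of degree $\sum_{w \mid p} [F_w:\Q_p] = e$, hence a point of $C_0^{(e)}(\Q_p)$. Write $\Sigma_e(z_p) = (y_{1,p},\dots,y_{n,p}) \in E(\Q_p)^n$.

We claim that $(y_{i,p})_p \in E(\A_{\Q})^{\Br}$ for each $i$. Let $\alpha \in \Br(E)$. Recall that $\alpha$ is evaluated on a divisor of $E_{/\Q_p}$ by corestricting its values at closed points, and that the result depends only on the divisor class \cite{CTS}. By the definition of the group law,
\[ (f_i)_* z_p \sim (y_{i,p}) + (e-1)(0). \]
Corestriction of local fields preserves invariants, so
\begin{equation}\label{Trace}
\inv_p \alpha(y_{i,p}) = \sum_{w \mid p} \inv_w \alpha(f_i(u_w)) - (e-1) \inv_p \alpha(0).
\end{equation}
Now sum (\ref{Trace}) over $p$. The first terms on the right sum to zero because $(x_w)$ is orthogonal to the pullback of $\alpha$ to $C$. The second terms sum to zero by reciprocity. This proves the claim.

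By Theorem \ref{Known}a), there is a single point $a \in E(\Q)^n$ with $\Sigma_e(z_p) = a$ for all finite $p$. The fiber $\Sigma_e^{-1}(a)$ is a nonempty $\Q$-scheme of finite type with at most one $\overline{\Q}$-point. Its reduced scheme is therefore one rational point, corresponding to a divisor $D_a$ on $C_0$. Hence $z_p = D_a$ for every finite $p$.

Let $Z_a \subset C$ be the preimage of the support of $D_a$. It is finite by b), and $x_w \in Z_a(F_w)$ for all finite $w$. By Theorem \ref{Known}b) there is $x \in Z_a(F)$ with $x_w = x$ for all finite $w$. Finally, applying this argument to the points of $C(F)$ shows that each lies in one of the finitely many schemes $Z_a$. So $C(F)$ is finite. \qed

\section{Local points on some plane curves}
\noindent
In this section we construct the special fibers of our surfaces. They are reduced plane curves of a common large degree $m$. For a singular curve $V$ we put $\Br(V) = H^2_{\text{\'et}}(V,\mathbb{G}_m)$. If $V$ is contained in a variety $X$ over $F$, then $V(\A_F)^{\Br} \subset X(\A_F)^{\Br}$, so we shall never have to compute $\Br(X)$. This use of singular curves is due to Harpaz and Skorobogatov \cite{HS}.

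\subsection{Case of a rational curve with one singular point}
Let $F$ be a number field and $Z \subset \PP^1_{/F}$ a finite reduced subscheme of \emph{index one}, meaning that the degrees of its closed points have greatest common divisor $1$. Every sufficiently large integer is a combination of these degrees with positive coefficients. Hence for every sufficiently large $m$ there is a form $f \in F[x,y]$ of degree $m-1$, possibly with repeated factors, whose zero set is $Z$. Choose a form $g \in F[x,y]$ of degree $m$ coprime to $f$, and define $V_Z \subset \PP^2_{/F}$ by
\[ z f(x,y) = g(x,y). \]
The equation is linear in $z$ with coprime coefficients, so $V_Z$ is geometrically integral. It contains the rational point $o = (0:0:1)$. The morphism
\[ \varphi: \PP^1 \ra V_Z, \qquad (x:y) \mapsto (xf : yf : g) \]
sends $Z$ to $o$. It maps $\PP^1 \setminus Z$ isomorphically onto $V_Z \setminus \{o\}$, the inverse being projection from $o$. Thus for every field $M \supset F$,
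\begin{equation}\label{Points}
V_Z(M) = \varphi(\PP^1(M)) \cup \{o\}, \qquad o \in \varphi(\PP^1(M)) \iff Z(M) \neq \emptyset.
\end{equation}

\begin{prop}\label{Pinch}
a) If $M/F$ is finite and $Z(M) \neq \emptyset$, then $V_Z(M)$ is dense in $V_Z(\A_M)$.\\
b) If $Z(F_v) = \emptyset$, then $o$ is an isolated point of $V_Z(F_v)$.\\
c) $V_Z(\A_F)^{\Br} = V_Z(\A_F)$.
\end{prop}

\noindent
Proof: In case a), the continuous map $\PP^1(\A_M) \ra V_Z(\A_M)$ is surjective by (\ref{Points}), and $\PP^1(M)$ is dense in its source. In case b), the complement of $o$ in $V_Z(F_v)$ is the compact set $\varphi(\PP^1(F_v))$.

For c), let $\alpha \in \Br(V_Z)$ and put $\beta = \varphi^* \alpha \in \Br(\PP^1_{/F}) = \Br(F)$. For each closed point $P \in Z$, the classes $\alpha(o)$ and $\beta$ have the same restriction to $F(P)$, so $[F(P):F]$ kills their difference. Since $Z$ has index one, $\alpha(o) = \beta$. By (\ref{Points}), the value of $\alpha$ at any point of $V_Z(F_v)$ is the image of $\beta$ in $\Br(F_v)$, and reciprocity gives the result. \qed

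\medskip
When $F = \Q$ and $Z$ is one rational point, we may take the cuspidal curve
\[ \Vc : \ z x^{m-1} = y^m. \]
Proposition \ref{Pinch}a) applies to it over every number field.

\subsection{Case of a union of lines}
Fix a number field $N$. Choose a prime $p \equiv 1 \pmod 3$ unramified in $N$, and then a prime $q$, also unramified in $N$, which splits completely in $\Q(\mu_{3p}, p^{1/3})$. Then $q \equiv 1 \pmod 3$, and each of $p$ and $q$ is a cube modulo the other.

Let $k$ be the compositum of the cubic subfields of $\Q(\mu_p)$ and $\Q(\mu_q)$. Its Galois group is $(\Z/3\Z)^2$, so it has four cubic subfields $k_1,\dots,k_4$. Put
\[ W = \coprod_{i=1}^4 \Spec k_i. \]
Every place of $\Q$ splits in some $k_i$. For $p$ and $q$ this follows from the cubic residue conditions, and at any other place the decomposition group is cyclic. So $W$ has points everywhere locally. On the other hand, each $k_i$ is totally ramified at $p$ or at $q$. Hence $k_i \otimes_{\Q} F$ is a field for every subfield $F \subset N$, and in particular $W(F) = \emptyset$.

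Suppose that $m \geq 16$ is prime to $3$, and put $W' = W \sqcup \Spec \Q(p^{1/(m-12)})$. This scheme has degree $m$ and index one. For $F \subset N$ the polynomial $t^{m-12} - p$ is Eisenstein at the places of $F$ above $p$, so every closed point of $W'_{/F}$ has degree at least $3$.

Embed $W'$ in $\PP^1_{/\Q}$, and identify $\PP^2$ with the variety of effective divisors of degree two on $\PP^1$. Let $\Vl$ be the reduced image of
\[ \psi: W' \times \PP^1 \ra \PP^2, \qquad (\theta,t) \mapsto (\theta) + (t). \]
Over $\overline{\Q}$ it is a union of $m$ distinct lines. It is a plane variant of the configurations considered in \cite{HS}.

\begin{prop}\label{Lines}
For every subfield $F \subset N$ we have $\Vl(F) = \emptyset$ and $\Vl(\A_F)^{\Br} \neq \emptyset$.
\end{prop}

\noindent
Proof: A point of $\Vl(F)$ is an effective $F$-rational divisor of degree two whose support contains a closed point of $W'_{/F}$. There is no such divisor.

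Write $W'_{/F} = \coprod_i \Spec F_i$, and choose integers $n_i$ with $\sum_i n_i [F_i:F] = 1$. For each place $v$ choose $\theta_v \in W'(F_v)$, and put $x_v = \psi(\theta_v,\infty)$. Let $\alpha \in \Br((\Vl)_{/F})$. The restriction of $\psi^*\alpha$ to $\PP^1_{/F_i}$ is a constant class $\beta_i \in \Br(F_i)$. On $W' \times W'$ we have $\psi(\theta,\theta') = \psi(\theta',\theta)$, so $\beta_i$ and $\beta_j$ have the same image in $\Br(F_i \otimes_F F_j)$ for all $i$ and $j$. Put $\gamma = \sum_i n_i \cores_{F_i/F} \beta_i \in \Br(F)$. Since corestriction commutes with base change,
\[ \gamma|_{F_j} = \sum_i n_i \cores_{F_i \otimes F_j/F_j} \left( \beta_j|_{F_i \otimes F_j} \right) = \sum_i n_i [F_i:F] \, \beta_j = \beta_j. \]
So $\psi^*\alpha$ is the constant class $\gamma$, and $\sum_v \inv_v \alpha(x_v) = \sum_v \inv_v \gamma = 0$. \qed

\subsection{Case of a diagonal curve}
With $N$ and $p$ as above and $m \geq 3$, let
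\[ \Vd : \ x^m + p y^m + p^2 z^m = 0. \]

\begin{prop}\label{Diag}
If $F \subset N$ and $v$ is a place of $F$ above $p$, then $\Vd(F_v) = \emptyset$.
\end{prop}

\noindent
Proof: Since $v(p) = 1$, the nonzero terms have distinct valuations modulo $m$, so their sum is nonzero. \qed

\section{Construction of the curves and surfaces}
\subsection{Curves in a power of $E$}
We first show that hypothesis a) of Theorem \ref{Criterion} can be met by a curve with a rational point.

\begin{prop}\label{Base}
Let $d \geq 1$ and $n = 2d+1$. There is a nice curve $C_0 \subset E^n$ over $\Q$, of genus at least two and containing the origin, such that $\Sigma_e: C_0^{(e)} \ra E^n$ is injective on $\overline{\Q}$-points for $1 \leq e \leq d$.
\end{prop}

\noindent
Proof: Put $A = E^n$. Let $H$ be a very ample line bundle on $A$, and let $U$ be the space of sections of $H^{\otimes 2d}$ vanishing at $0$. Any $k \leq 2d$ distinct nonzero geometric points $P_1,\dots,P_k$ impose independent conditions on $U$. Indeed, for each $i$ there is a product of $2d$ sections of $H$ which vanishes at $0$ and at all $P_j$ with $j \neq i$, but not at $P_i$.

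Let $a = (a_1,\dots,a_k)$ be a tuple of nonzero integers with $1 \leq k \leq 2d$ and $|a_i| \leq d$. Let $R_a \subset A^k$ be the locally closed set of tuples of distinct nonzero points satisfying $\sum_i a_i P_i = 0$. The homomorphism $A^k \ra A$ defined by $a$ is surjective, so $\dim R_a \leq (k-1)n$. Consider
\[ I_a = \{ (P_1,\dots,P_k; s_1,\dots,s_{n-1}) \in R_a \times U^{n-1} \ : \ s_j(P_i) = 0 \text{ for all } i,j \}. \]
Each fiber of $I_a \ra R_a$ has codimension $k(n-1)$ in $U^{n-1}$. Hence
\[ \dim I_a \leq (k-1)n + \dim U^{n-1} - k(n-1) = \dim U^{n-1} + k - n < \dim U^{n-1}. \]
There are finitely many tuples $a$, so a dense open subset of $U^{n-1}$ avoids the images of all the $I_a$.

The space $U$ is the system of hyperplanes through the point $0$ in a projective embedding of $A$. By Bertini's theorem, $n-1$ general members cut out a smooth curve through $0$. It is geometrically connected, being obtained by taking successive smooth ample divisors. Choose $(s_1,\dots,s_{n-1})$ over $\Q$ satisfying both open conditions, and let $C_0$ be the resulting curve. Its canonical bundle is ample by adjunction, so its genus is at least two.

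Suppose that $D \neq D'$ are effective divisors of degree $e \leq d$ on $(C_0)_{/\overline{\Q}}$ with $\Sigma_e(D) = \Sigma_e(D')$. Write $D - D' = a_0(0) + \sum_{i=1}^k a_i (P_i)$, with the $P_i$ distinct and nonzero and $a_1,\dots,a_k \neq 0$. Then $k \leq 2d$ and $|a_i| \leq d$. Also $k \geq 1$, since $D - D'$ is nonzero of degree zero. So $(P_1,\dots,P_k; s_1,\dots,s_{n-1}) \in I_a$, a contradiction. \qed

\subsection{Prescribing fibers}
\begin{lemma}\label{Fibers}
Let $C_{/K}$ be a nice curve, $T$ a nonempty finite set of closed points of $C$, $r \in \{1,2\}$ and $m \geq 1$. For each $t \in T$, let $V_t \subset \PP^r_{/K(t)}$ be a reduced hypersurface of degree $m$. Then there is a nice variety $X \subset C \times \PP^r$ of dimension $r$ which dominates $C$ and whose fiber over each $t \in T$ is $V_t$.
\end{lemma}

\noindent
Proof: Regard $T$ as a reduced divisor, and let $u$ be the canonical section of $\OO_C(T)$. Choose a line bundle $\LL$ on $C$ such that $\LL(-T)$ is very ample and $H^1(C,\LL(-T)) = 0$. Then $H^0(C,\LL) \ra H^0(T,\LL|_T)$ is surjective, so some section $s_0$ of $\LL \boxtimes \OO(m)$ cuts out $V_t$ over each $t \in T$. Let $X$ be the zero scheme of $s_0 + uh$, where $h$ is a general $K$-rational section of $\LL(-T) \boxtimes \OO(m)$. Its fibers over $T$ are the $V_t$.

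The linear system spanned by $s_0$ and all the $uh$ has no base point outside $T \times \PP^r$, so $X$ is smooth there by Bertini's theorem. It is also smooth at the smooth points of each $V_t$. Since $r \leq 2$ and the $V_t$ are reduced, only finitely many geometric points $P$ remain. In local trivializations, the differential of $s_0 + uh$ at such a point is $ds_0 + h(P)\,du$. As $du \neq 0$ and the sections $h$ have no common zero, this is nonzero for general $h$. Thus $X$ is smooth.

Being an ample divisor on a nice variety of dimension at least two, $X$ is geometrically connected, and hence nice. It has a nonempty fiber of dimension $r-1$, so it dominates $C$. \qed

\subsection{Proofs of the main theorems}
Since number fields are infinite, every finite \'etale scheme over a number field embeds in $\PP^1$.

\medskip\noindent
Proof of Theorem \ref{MT4}: Take the curve $C_0$ of Proposition \ref{Base}, with $d\,[K:\Q]$ in place of $d$. Embed $T$ in $\PP^1_{/K}$. Lemma \ref{Fibers}, with $r = 1$, gives a nice curve $C$ dominating $(C_0)_{/K}$ whose fiber over the origin is $T$. Its genus is at least that of $C_0$. If $[F:K] \leq d$, then $C$ is exact over $F$ by Theorem \ref{Criterion}. \qed

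\medskip\noindent
Proof of Theorem \ref{MT2}: Assume $(ii)$, and let $F \ra F'$ be a $K$-embedding. Clearly $X(F) \subset X(F')$. Moreover, for $(x_v) \in X(\A_F)$ and $\alpha \in \Br(X_{/F'})$,
\[ \sum_v \sum_{w \mid v} \inv_w \alpha(x_v) = \sum_v \inv_v (\cores_{F'/F} \alpha)(x_v). \]
So $X(\A_F)^{\Br} \subset X(\A_{F'})^{\Br}$, and $(i)$ follows.

Conversely, assume $(i)$. Let $N$ be a number field containing $K$ and a copy of each $F \in \FF$. Take $m = 16$, and let $W$, $\Vc$, $\Vl$ and $\Vd$ be as in $\S 3$. By Theorem \ref{MT4} there is a curve $C_{/K}$ which is exact over every $F \in \FF$ and contains
\[ T = W_{/K} \sqcup \coprod_{F \in \FF, \ \tau(F) \geq 1} \Spec F. \]
Write $t_F$ for the closed point indexed by $F$. Let $T'$ be the finite set of closed points of $C \setminus T$ which underlie a point of $C(F)$ for some $F \in \FF$. By Lemma \ref{Fibers} there is a nice surface $X \ra C$ with the following fibers, each obtained by base change from $\Q$:
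\begin{itemize}
\item $\Vc$ over the points of $W_{/K}$, and over $t_F$ when $\tau(F) = 2$;
\item $\Vl$ over $t_F$ when $\tau(F) = 1$;
\item $\Vd$ over the points of $T'$.
\end{itemize}
Since $W$ has points everywhere locally and $\Vc(\Q) \neq \emptyset$, we have $X(\A_K) \neq \emptyset$.

Fix $F \in \FF$. No point of $C(F)$ lies in $W_{/K}$. If one lies over $t_{F'}$, then $F'$ embeds in $F$ over $K$, so $\tau(F') \leq \tau(F)$. There are three cases.

If $\tau(F) = 2$, the fiber over $t_F$ has an $F$-point, so $\tau_X(F) = 2$.

If $\tau(F) = 1$, the fiber over each point of $C(F)$ is $(\Vl)_{/F}$ or $(\Vd)_{/F}$. By Propositions \ref{Lines} and \ref{Diag}, $X(F) = \emptyset$. The first of these curves occurs over $t_F$, so $X(\A_F)^{\Br} \neq \emptyset$ by Proposition \ref{Lines}. Thus $\tau_X(F) = 1$.

If $\tau(F) = 0$, the fiber over each point of $C(F)$ is $(\Vd)_{/F}$. A point of $X(\A_F)^{\Br}$ would map into $C(\A_F)^{\Br}$. By exactness, all its components at finite places would then lie in one such fiber, contrary to Proposition \ref{Diag}. Thus $\tau_X(F) = 0$. \qed

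\medskip\noindent
Proof of Theorem \ref{MT3}: For $B \in \BB$, let $Z'_B$ be the finite \'etale $B$-scheme $\coprod_{(G,\sigma)} \Spec G$. Here $G$ runs through $\GG$ and $\sigma$ through the $K$-embeddings $B \ra G$, and $G$ is viewed as a $B$-algebra by $\sigma$. A finite place $v$ is separating exactly when $Z'_B(B_v) = \emptyset$.

Choose a separating place $v_B$. If there are infinitely many, choose it unramified in $Z'_B$. Let $B_2$ and $B_3$ be extensions of $B$ of degrees $2$ and $3$ in which $v_B$ is inert, obtained by lifting irreducible polynomials from the residue field. Put
\[ Z_B = Z'_B \sqcup \Spec B_2 \sqcup \Spec B_3, \]
and embed $Z_B$ in $\PP^1_{/B}$. It has index one, and $Z_B(B_v) = \emptyset$ for $v = v_B$. If $B$ has infinitely many separating places, then $v_B$ is unramified in $Z_B$ and its Frobenius fixes no geometric point of $Z_B$. In that case Chebotarev's theorem gives $Z_B(B_v) = \emptyset$ for infinitely many $v$.

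Take $m$ large enough that all the curves $V_{Z_B}$ of $\S 3.1$ can be chosen of degree $m$. By Theorem \ref{MT4} there is a curve $C_{/K}$, exact over every field in $\GG \cup \BB$, which contains distinct closed points $t_0$ and $t_B$ (for $B \in \BB$) with residue fields $K$ and $B$ respectively. By Lemma \ref{Fibers} there is a nice surface $X \ra C$ with the following fibers:
\begin{itemize}
\item $V_{Z_B}$ over $t_B$;
\item $\Vc$ over $t_0$, and over each of the finitely many other closed points which underlie a point of $C(G)$ for some $G \in \GG$.
\end{itemize}
The fiber over $t_0$ shows that $X(K) \neq \emptyset$.

Let $G \in \GG$ and $(x_w) \in X(\A_G)^{\Br}$. By exactness there is $c \in C(G)$ such that $x_w$ lies in the fiber $X_c$ for all finite $w$. This fiber is either $(\Vc)_{/G}$ or the base change of some $V_{Z_B}$ along a $K$-embedding $\sigma: B \ra G$. In the second case, the component of $Z_B$ indexed by $(G,\sigma)$ gives a point of $Z_B(G)$. So in both cases Proposition \ref{Pinch}a) shows that $X_c(G)$ is dense in $X_c(\A_G)$. This proves a).

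Now let $B \in \BB$, and let $V = V_{Z_B}$ be the fiber of $X_{/B}$ over the tautological $B$-point of $t_B$. Let $S$ be any finite set of places for which there is a finite place $v \notin S$ with $Z_B(B_v) = \emptyset$. We show that $X_{/B}$ is not BMWA off $S$, which gives both assertions of b).

Choose a second finite place $v' \notin S$ and a point $o' \in V(B)$ different from $o$. Consider the adelic point equal to $o$ at $v$ and to $o'$ at every other place. It lies in $X(\A_B)^{\Br}$ by Proposition \ref{Pinch}c). Let $x \in X(B)$ be sufficiently close to $o$ at $v$. Since $C(B)$ is finite, $x$ lies in $V$, and then $x = o$ by Proposition \ref{Pinch}b). So $x$ lies outside the open neighborhood $X(B_{v'}) \setminus \{o\}$ of $o'$. Hence our adelic point cannot be approximated at $v$ and $v'$ simultaneously. \qed

\medskip\noindent
Proof of Theorem \ref{MT1}: For a), apply Theorem \ref{MT3} with $\GG = \{K\}$ and $\BB = \{L\}$; every finite place of $L$ is separating. For b), take $\GG = \{L\}$ and $\BB = \{K\}$. A transitive permutation group on a finite set with more than one element contains an element without fixed points. By Chebotarev's theorem, $K$ therefore has infinitely many separating places. For c), apply Theorem \ref{MT2} with $\FF = \{K,L\}$, $\tau(K) = 0$ and $\tau(L) = 1$. \qed

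\section{Final remarks}
\noindent
Theorems \ref{MT1} and \ref{MT3}, and the implication $(i) \Rightarrow (ii)$ of Theorem \ref{MT2}, hold for the same surfaces when the Brauer--Manin set is replaced by the smaller \'etale Brauer--Manin set of \cite{Poonen}. It is enough to check that the adelic points we exhibited survive. Each of them lies in $V(\A_F)^{\Br}$, where $V$ is the fiber over a point $c \in C(F)$. Our surface $X$ is a smooth ample divisor in $C \times \PP^2$, so by the Lefschetz theorem $X \ra C$ induces an isomorphism of \'etale fundamental groups. Every torsor $Y \ra X_{/F}$ under a finite $F$-group is therefore pulled back from $C_{/F}$. After twisting so that $c$ lifts to an $F$-point, the inclusion $V \ra X_{/F}$ lifts to $Y$. Thus $V(\A_F)^{\Br}$ lifts to the Brauer--Manin set of this twist, as required.

Since $\Br(X \times \PP^k) = \Br(X)$, taking products with projective spaces gives Theorems \ref{MT1}--\ref{MT3} in every dimension at least two. If Stoll's conjecture is true, there are no examples as in Theorem \ref{MT1} in dimension one.

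Theorem \ref{MT2} is a complete classification, but Theorem \ref{MT3} gives only a sufficient condition. For example, let $M/K$ be an $S_3$-extension all of whose decomposition groups are cyclic, and let $\GG$ consist of its quadratic subfield and a cubic subfield. Then $K$ has no separating place. We do not know whether a nice variety which is BMWA over both of these fields must be BMWA over $K$.

\begin{thebibliography}{99}

\bibitem{CTPS} J.-L. Colliot-Th\'el\`ene, A. P\'al and A. N. Skorobogatov, \emph{Pathologies of the Brauer--Manin obstruction}, Math. Z. 282 (2016), 799--817.

\bibitem{CTS} J.-L. Colliot-Th\'el\`ene and A. N. Skorobogatov, \emph{The Brauer--Grothendieck group}, Springer, 2021.

\bibitem{Frey} G. Frey, \emph{Curves with infinitely many points of fixed degree}, Israel J. Math. 85 (1994), 79--83.

\bibitem{HS} Y. Harpaz and A. N. Skorobogatov, \emph{Singular curves and the \'etale Brauer--Manin obstruction for surfaces}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 765--778.

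\bibitem{Kamienny} S. Kamienny, \emph{Torsion points on elliptic curves and $q$-coefficients of modular forms}, Invent. Math. 109 (1992), 221--229.

\bibitem{Liang} Y. Liang, \emph{Non-invariance of weak approximation properties under extension of the ground field}, arXiv:1805.08851.

\bibitem{Merel} L. Merel, \emph{Bornes pour la torsion des courbes elliptiques sur les corps de nombres}, Invent. Math. 124 (1996), 437--449.

\bibitem{Poonen} B. Poonen, \emph{Insufficiency of the Brauer--Manin obstruction applied to \'etale covers}, Ann. of Math. 171 (2010), 2157--2169.

\bibitem{Rubin} K. Rubin, \emph{Tate--Shafarevich groups and $L$-functions of elliptic curves with complex multiplication}, Invent. Math. 89 (1987), 527--559.

\bibitem{Sch} V. Scharaschkin, \emph{Local-global problems and the Brauer--Manin obstruction}, Ph.D. thesis, University of Michigan, 1999.

\bibitem{Stoll} M. Stoll, \emph{Finite descent obstructions and rational points on curves}, Algebra Number Theory 1 (2007), 349--391.

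\bibitem{Wu1} H. Wu, \emph{Ch\^atelet surfaces and non-invariance of the Brauer--Manin obstruction for $3$-folds}, arXiv:2010.04919.

\bibitem{Wu2} H. Wu, \emph{Non-invariance of the Brauer--Manin obstruction for surfaces}, arXiv:2103.01784.

\bibitem{Wu3} H. Wu, \emph{Non-invariance of weak approximation with Brauer--Manin obstruction}, arXiv:2203.09858.

\bibitem{Wu4} H. Wu, \emph{Non-invariance of weak approximation with Brauer--Manin obstruction for surfaces}, arXiv:2209.00893.

\end{thebibliography}

\end{document}
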